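\documentclass[10pt,a4paper,twoside,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0ex}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\co}{\colon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathrm{I}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\coexp}{\rhd}
\newcommand{\psh}{\mathsf{P}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\hy}{\widehat{\mathsf{y}}}
\newcommand{\Env}{\mathsf{Env}}
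\newcommand{\End}{\mathsf{End}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\CRig}{\Rig^{\mathsf{Conv}}}
\newcommand{\ORig}{\Rig^{\mathsf{Opd}}}
\newcommand{\PRig}{\Rig^{\mathsf{Proj}}}
\newcommand{\DRig}{\Rig^{\mathsf{Dual}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Symmetric 2-Rigs: Operads and the Largest Coexponential Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetric 2-rigs, operads, exponentiability, cartesian closed structure.}
\subjclass[2020]{18N10, 18M60, 18M05, 18D15}

\begin{abstract}
We determine the symmetric 2-rigs $S$ for which the coexponential $R\coexp S$
is coexponentiable whenever $R$ is. Apart from the zero 2-rig, they are exactly
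the retracts of the 2-rigs that classify algebras for coloured operads. As an
application, we show that the operadic 2-rigs form the largest coexponential
ideal of convolution 2-rigs. We also confirm the conjecture of Anel, Fiore, and
Gambino that the opposite of the bicategory of convolution 2-rigs is not
cartesian closed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Categorified commutative algebra studies symmetric 2-rigs: symmetric monoidal
categories with small colimits, over which the tensor product distributes.
Operads enter this subject through their classifying objects. A coloured operad
$\cO$ has a 2-rig $\psh(\Env\,\cO)$, formed by the presheaves on its symmetric
monoidal envelope, whose maps to a 2-rig $T$ are the $\cO$-algebras in
$T$~\cite{Durov,AFG2}. The 2-rigs of this form are called \emph{operadic}, and
the maps between them are operad bimodules~\cite{AFG2}. The opposite of their
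bicategory is cartesian closed. This theorem of Gambino and Joyal~\cite{GJ}
extends that of Fiore, Gambino, Hyland, and Winskel on generalised
species~\cite{FGHW}.

Anel, Fiore, and Gambino~\cite{AFG} placed these results in a general theory.
Proving a conjecture of Joyal, they showed that the coproduct with a 2-rig $R$
has a left biadjoint $R\coexp(-)$ exactly when the category underlying $R$ is a
cocontinuous retract of a presheaf category. Such \emph{coexponentiable} 2-rigs
are plentiful, since the condition places no constraint on the tensor product.
Cartesian closure requires more, namely that coexponentials be coexponentiable
in their turn, and their theorem does not say when this happens. In particular,
it leaves open whether operads are merely one convenient source of cartesian
closed structure, or whether the theory of 2-rigs singles them out. Our main
result (Theorem~\ref{thm:main}) shows that it does.

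\begin{thm*}
Let $S$ be a nonzero presentable symmetric 2-rig. The coexponential $R\coexp S$
is coexponentiable for every coexponentiable $R$ if and only if $S$ is a
retract of an operadic 2-rig.
\end{thm*}

Thus the retracts of operadic 2-rigs, together with the zero 2-rig, form the
largest coexponential ideal of coexponentiable 2-rigs. One explicit $R$
suffices as a test. If the category underlying $S$ is a presheaf category, then
no retract is needed and $S$ is itself operadic.

The result takes a particularly simple form for convolution 2-rigs, that is,
for presheaves $\psh(A)$ on a small symmetric monoidal category $A$. The
coexponentials of $\psh(A)$ by convolution 2-rigs are all convolution 2-rigs if
and only if the idempotent completion of $A$ is the envelope of an operad
(Theorem~\ref{thm:conv}). It is conjectured in~\cite[\S5]{AFG} that the
opposite of the bicategory of convolution 2-rigs is not cartesian closed. We
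prove this as well, by a short separate argument (Proposition~\ref{prop:conj}).

From the point of view of topology, retracts of operadic 2-rigs correspond to
the injective spaces of Scott~\cite{Scott} and the injective toposes of
Johnstone and Joyal~\cite{Johnstone,JJ}. The easy half of our theorem adapts
the classical argument that injective objects form an exponential ideal. The
other half is akin to the maximality theorems of domain
theory~\cite{Smyth,Jung,LawsonXu}, which deduce structure from the good
behaviour of function spaces. It is also a recognition theorem for operads. The
known theorems of this kind~\cite{KW,BKW,HK,Zetto} ask for generating objects
that satisfy a hereditary or atomicity condition. Our hypothesis mentions no
generators, and the colours and arities have to be produced from it.

The proof uses the 2-rig $\E$ of sets with an action of the monoid $\{1,e\}$,
where $e^2=e$. The monoid ring of $\{1,e\}$ is $\Z\times\Z$, but this splitting
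requires subtraction. Consequently $\E\coexp S$ resembles $S\otimes S$ when
mapped to an additive 2-rig. If it is coexponentiable, on the other hand, then
it is a topos. Comparing these two facts constrains first the unit of $S$ and
then its multiplication, and finally yields a section of a map from an operadic
2-rig onto $S$. We work throughout with ordinary categories, and make no claim
about the enriched or higher cases.

\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and collects facts on dualizable
categories. Section~\ref{sec:proj} treats retracts of operadic 2-rigs, and
Section~\ref{sec:main} proves the main theorem. The consequences for cartesian
closure are in Section~\ref{sec:ccc}.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Categories}

Categories are locally small. We write $\psh(A)$ for the free cocompletion of
$A$ under small colimits and $\yon\co A\to\psh(A)$ for the Yoneda embedding.
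When $A$ is cocomplete, $\yon$ has a left adjoint $\colim$. The term
\emph{presheaf category} is reserved for $\psh(A)$ with $A$ small, and we do not
distinguish small from essentially small. The copower of an object $x$ by a set
$n$ is $n\cdot x$. An object $x$ is \emph{tiny} if $\Hom(x,-)$ is cocontinuous.
The tiny objects of $\psh(A)$ are the retracts of representables.

Let $\Pres$ be the bicategory of locally presentable categories~\cite{AR} and
cocontinuous functors. It has a tensor product with unit $\Set$, and
$x\boxtimes y\in C\otimes D$ denotes the image of $(x,y)\in C\times D$. A
\emph{localisation} is a map with a fully faithful right adjoint. Since
$C\otimes D$ is the category of continuous functors $C^\op\to D$, with right
adjoints acting by composition, $C\otimes(-)$ preserves localisations.

A \emph{cover} is a small jointly epimorphic family. Cocontinuous functors
preserve covers. Topos means Grothendieck topos, and we use the following
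standard facts~\cite{MM}. A small generating full subcategory of a topos is
dense. A functor between toposes that preserves finite limits and covers is
cocontinuous. For a topos $C$, the category $\Ab\otimes C$ is that of abelian
groups in $C$, and the free abelian group functor
$\Z[-]\co C\to\Ab\otimes C$ is faithful.

The next lemma is also standard; compare~\cite[Exercise~IV.1.4]{ML}.

\begin{lem}\label{lem:retract}
In a bicategory in which idempotent 2-cells split, let $g\co X\to Y$ be a
retract of $g'\co X'\to Y'$ in the bicategory of maps and pseudo-commutative
squares. If $g'$ has a left adjoint, then so does $g$.
\end{lem}
\begin{proof}
Let $i\co Y\to Y'$ and $r\co X'\to X$ be the given maps, let $f'\dashv g'$, and
put $f=rf'i$. The unit and counit induce $\eta\co\id\Rightarrow gf$ and
$\epsilon\co fg\Rightarrow\id$ with $g\epsilon\cdot\eta g=\id$. Then
$\epsilon f\cdot f\eta$ is an idempotent on $f$, whose splitting is left
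adjoint to $g$.
\end{proof}

\subsection*{Symmetric 2-rigs and coexponentials}

All monoidal categories and functors are symmetric. We write $\Rig$ for the
bicategory of presentable 2-rigs, cocontinuous strong monoidal functors, and
monoidal transformations. Our 2-rigs are presentable, except for auxiliary ones
of the form $\psh(A)$ with $A$ large. A \emph{retract} of a 2-rig is a retract
up to isomorphism in $\Rig$. The coproduct in $\Rig$ is $\otimes$. The unit
object of a 2-rig $S$ is written $\one$ or $\one_S$, and its multiplication is
$\mu\co S\otimes S\to S$, with right adjoint $\mu_*$.

A \emph{convolution} 2-rig is one of the form $\psh(A)$, for a small monoidal
category $A$, with the tensor product of Day~\cite{Day}. Maps $\psh(A)\to T$
are strong monoidal functors $A\to T$~\cite{ImKelly}. Given a set of maps
$\sigma$ in $\psh(A)$, the presheaves orthogonal to all $\sigma\otimes\yon(a)$
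form a localisation of $\psh(A)$ in $\Rig$, which is universal for inverting
the $\sigma$~\cite{DayRefl}.

Call a category \emph{dualizable} if it is a cocontinuous retract of a presheaf
category, and a 2-rig dualizable if its underlying category is. Dualizable
categories are presentable and closed under $\otimes$. We use the following
result.

\begin{thm}[{\cite[Theorems~3.8 and~4.10]{AFG}}]\label{thm:AFG}
A 2-rig is coexponentiable in the bicategory of all, not necessarily
presentable, 2-rigs if and only if it is dualizable.
\end{thm}

For $R$ dualizable and $S$ presentable, the coexponential constructed
in~\cite{AFG} is a small bicolimit of presentable 2-rigs, hence presentable. It
is characterized by
\[
  \Rig(R\coexp S,T)\simeq\Rig(S,R\otimes T).
\]
It is contravariant in $R$, and we have $\Set\coexp S\simeq S$ and
$R'\coexp(R\coexp S)\simeq(R\otimes R')\coexp S$. A \emph{coexponential ideal}
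of a class $\mathcal K$ of dualizable 2-rigs is a subclass $\mathcal J$ such that
$R\coexp S\in\mathcal J$ for all $R\in\mathcal K$ and $S\in\mathcal J$.

\subsection*{Operads}

Operads are coloured and symmetric, and may have nullary operations. A monoidal
category $A$ has an underlying operad $\End\,A$, whose operations are the maps
$x_1\otimes\dots\otimes x_k\to y$. The left biadjoint of $\End$ is the envelope
$\Env$. The objects of $\Env\,\cO$ are finite lists $\Gamma$ of colours, with
concatenation as tensor product. A map $\Gamma\to(y_1,\dots,y_l)$ consists of a
function $\phi$ from the entries of $\Gamma$ to $\{1,\dots,l\}$ and operations
$f_j\co\phi^{-1}(j)\to y_j$. Convolution on $\psh(\Env\,\cO)$ is given by
\begin{equation}\label{eq:day}
  (W_1\otimes\dots\otimes W_l)(\Gamma)
  \cong\coprod_{\phi}\ \prod_{j=1}^l W_j\big(\phi^{-1}(j)\big),
\end{equation}
as one checks on representables. A 2-rig is \emph{operadic} if it is equivalent
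to $\psh(\Env\,\cO)$ for a small operad $\cO$. For a list $\Gamma$ of objects of
a monoidal category, $\otimes\Gamma$ is the tensor product of its entries.

\subsection*{Dualizable categories}

The facts in the next lemma are essentially known;
compare~\cite{LW} and~\cite[\S1]{Ramzi}.

\begin{lem}\label{lem:dual}
Let $C$ be a dualizable category.
\begin{enumerate}
\item The functor $\colim\co\psh(C)\to C$ has a left adjoint $\hy$, with
  invertible unit.
\item Let $\lambda\co C\to D$ be a map in $\Pres$ with a cocontinuous right
  adjoint, and let $B\subseteq D$ be a small dense full subcategory. Then
  $\psh(\lambda)\,\hy$ takes values in $\psh(B)\subseteq\psh(D)$.
\item For every small dense full subcategory $A\subseteq C$, the localisation
  $\varepsilon\co\psh(A)\to C$ has $\hy$ as a left adjoint.
\item $C$ is a locally connected topos. For every $x\neq0$ in $C$, there is a
  cocontinuous $\varphi\co C\to\Set$ with $\varphi(x)\neq\emptyset$.
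\end{enumerate}
\end{lem}
\begin{proof}
(i) If $C=\psh(A)$, then $\colim$ is restriction along $\yon\co A\to C$ and has
the left adjoint $\psh(\yon)$. Lemma~\ref{lem:retract} gives the general case.
The unit is invertible because $\colim$ has a fully faithful right adjoint.

(ii) Let $\lambda\dashv\rho$ and $Z=\psh(\lambda)\hy(x)$. For $W\in\psh(D)$,
\[
  \Hom(Z,W)\cong\Hom\big(\hy(x),\psh(\rho)W\big)\cong C(x,\rho\colim W).
\]
Let $j\co B\to D$ be the inclusion. By density, $\colim$ inverts the counit
$\psh(j)j^*W\to W$ when $W$ is representable, and hence always. Taking $W=Z$
exhibits $Z$ as a retract of an object of $\psh(B)$.

(iii) Take $\lambda=\id$ in (ii).

(iv) By (iii), $\varepsilon$ preserves all limits. So $C$ is a topos, and its
constant-object functor $\Set\to\psh(A)\to C$ has a left adjoint. For
$\varphi$, compose $\hy\co C\to\psh(A)$ with a suitable evaluation.
\end{proof}

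\begin{defn}
A 2-rig is \emph{tight} if it is dualizable, its unit is tiny, and $\mu_*$ is
cocontinuous.
\end{defn}

Convolution 2-rigs are tight, since for them $\mu_*$ is restriction along the
tensor product.

\begin{lem}\label{lem:tight}
Let $S$ be tight and let $A\subseteq S$ be a small dense full monoidal
subcategory. Then $\hy\co S\to\psh(A)$ is strong monoidal, and
$\hy\dashv\varepsilon$ is an adjunction in $\Rig$.
\end{lem}
\begin{proof}
As a left adjoint of a strong monoidal functor, $\hy$ is oplax monoidal, and it
suffices to show that its constraints are invertible. Let $m\co A\times A\to A$
be the tensor product. The constraint
$\hy\mu\Rightarrow\psh(m)(\hy\otimes\hy)$ is conjugate to the map of right
adjoints
\[
  (\varepsilon\otimes\varepsilon)\,m^*\Longrightarrow\mu_*\varepsilon .
\]
Both of these are cocontinuous. The component at $\yon(a)$ is the counit of the
localisation $\varepsilon\otimes\varepsilon$ at $\mu_*(a)$, so the map is
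invertible. Likewise, the unit constraint is conjugate to
$W(\one)\to S(\one,\varepsilon W)$, a map of cocontinuous functors of $W$ that
is invertible on representables.
\end{proof}

\section{Projective symmetric 2-rigs}
\label{sec:proj}

\subsection*{Projectivity and coexponentials}

\begin{defn}
A 2-rig $S$ is \emph{projective} if every map $S\to T$ in $\Rig$ lifts, up to
isomorphism, along every localisation $T'\to T$ in $\Rig$.
\end{defn}

\begin{prop}\label{prop:proj}\leavevmode
\begin{enumerate}
\item A 2-rig is projective if and only if it is a retract of an operadic
  2-rig. In particular, projective 2-rigs are nonzero and dualizable.
\item If $S$ is projective and $R$ is dualizable, then $R\coexp S$ is
  projective.
\item For a small monoidal category $A$ and a small operad $\cO$,
\[
  \psh(A)\coexp\psh(\Env\,\cO)\simeq\psh\big(\Env(\cO\times\End\,A^\op)\big).
\]
\end{enumerate}
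\end{prop}
\begin{proof}
(i) The right adjoint of a localisation $T'\to T$ is lax monoidal, and the
counit is a monoidal isomorphism. So algebras for any operad lift from $T$ to
$T'$, and operadic 2-rigs and their retracts are projective. Conversely, every
2-rig $S$ has a small dense full monoidal subcategory $A$. The functor
$\otimes\co\Env\,\End\,A\to A$ has the fully faithful right adjoint
$a\mapsto(a)$. Hence $\psh(\Env\,\End\,A)\to\psh(A)\to S$ is a localisation,
which has a section if $S$ is projective.

(ii) This holds because $R\otimes(-)$ preserves localisations.

(iii) The 2-rig $\psh(A)\otimes T$ is the functor category $[A^\op,T]$ under
convolution. By the universal property of convolution~\cite{Day,Pisani}, an
$\cO$-algebra in it is an algebra for $\cO\times\End\,A^\op$ in $T$.
\end{proof}

\subsection*{Projective presheaf categories}

\begin{prop}\label{prop:presheaf}
The tiny objects of a projective 2-rig form a monoidal category equivalent to
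the envelope of an operad. Hence a projective 2-rig whose underlying category
is a presheaf category is operadic.
\end{prop}
\begin{proof}
For a 2-rig $S$, let $t_S\co\psh(\Env\,\End\,S)\to S$ be the map sending
$\yon(\Gamma)$ to $\otimes\Gamma$. It is pseudonatural in $S$, and has a fully
faithful right adjoint, sending $x$ to the representable on the list $(x)$.

Suppose that $T=\psh(\Env\,\cO)$, and let $j\co\Env\,\cO\to\Env\,\End\,T$ be
induced by the universal algebra. By~\eqref{eq:day}, $t_T$ is restriction
along $j$. It therefore has the strong monoidal left adjoint $\psh(j)$. The
unit is the evident monoidal isomorphism, so this is an adjunction of 2-rigs.
If $S$ is a retract of $T$, then Lemma~\ref{lem:retract} gives an adjunction of
2-rigs $s\dashv t_S$, in which $s$ is necessarily fully faithful.

Let $x\in S$ be tiny. Then $s(x)$ is tiny, so it splits an idempotent on some
list $\Gamma$, which we choose of minimal length. The underlying function
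$\phi$ of this idempotent is surjective, since otherwise the idempotent would
factor through the shorter list indexed by the image of $\phi$. Thus
$\phi=\id$, and the idempotent is a list of idempotents of $S$. These split, so
$s(x)\cong\yon(c_1,\dots,c_k)$ for some objects $c_i$ of $S$.

Call $c\in S$ \emph{primitive} if the counit $\beta_c\co s(c)\to\yon(c)$ at the
one-entry list $(c)$ is invertible. The counit at $s(x)$ is invertible, and it
is $\beta_{c_1}\otimes\dots\otimes\beta_{c_k}$. By~\eqref{eq:day}, the product
of functions $\prod_i\beta_{c_i}(\Gamma_i)$ is then bijective for all lists
$\Gamma_1,\dots,\Gamma_k$. When $\Gamma_i=(c_i)$ for all $i$, its codomain is
nonempty, and so is its domain. Letting one $\Gamma_i$ vary at a time, we
conclude that each $c_i$ is primitive.

Let $\mathcal P\subseteq\End\,S$ be the full suboperad on the primitive objects.
The counit gives $s(\otimes\Gamma)\cong\yon(\Gamma)$ naturally in
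$\Gamma\in\Env\,\mathcal P$. Since $s$ is fully faithful and cocontinuous,
$\otimes\co\Env\,\mathcal P\to S$ is fully faithful and takes tiny values. We
have just seen that it reaches every tiny object.
\end{proof}

\section{Coexponentials and projectivity}
\label{sec:main}

Let $\Lambda$ be the monoid of finite subsets of $\Nat$ under union. We regard
commutative monoids as one-object monoidal categories, and define the dualizable
2-rig
\[
  \Theta=\Set^{\Nat}\otimes\psh(\Lambda),
\]
where $\Set^\Nat$ is cartesian. This section proves the following result.

\begin{thm}\label{thm:main}
For a nonzero 2-rig $S$, the following are equivalent.
\begin{enumerate}
\item $R\coexp S$ is coexponentiable for every coexponentiable $R$.
\item $\Theta\coexp S$ is coexponentiable.
\item $S$ is projective.
\item $S$ is a retract of an operadic 2-rig.
\end{enumerate}
If the category underlying $S$ is a presheaf category, these conditions hold if
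and only if $S$ is operadic.
\end{thm}

After Section~\ref{sec:proj}, only (ii)$\Rightarrow$(iii) remains. It will
follow from Propositions~\ref{prop:unit}, \ref{prop:mult},
and~\ref{prop:section}. For the duration of the proof, call $S$
\emph{admissible} if $S\neq0$ and $\Theta\coexp S$ is dualizable.

\subsection*{The 2-rig of idempotents}

Let $M=\{1,e\}$ with $e^2=e$, and let $\E=\psh(M)$. For a 2-rig $T$, put
$T[e]=\E\otimes T$. Its objects are objects $X$ of $T$ with an idempotent
$e_X$. Its unit is $M\cdot\one$, and its tensor product $X\otimes_MY$ is the
coequalizer of the endomorphisms $e_X\otimes\id$ and $\id\otimes e_Y$ of
$X\otimes Y$. If $T$ is additive, the idempotents $e$ and $1-e$ of $\Z[M]$ give
an equivalence of 2-rigs $T[e]\simeq T\times T$.

Given a 2-rig $S$, we write throughout
\[
  Q=\E\coexp S,\qquad u\co S\to Q[e]
\]
for the coexponential and its universal map. We also write $u(x)$ for the
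underlying object of $Q$. Two maps out of $Q$ will be used:
\begin{align*}
  c&\co Q\to S, & cu(x)&=M\cdot x,\\
  p&\co Q\to\Ab\otimes S\otimes S, &
  pu(x)&=\Z[x\boxtimes\one]\oplus\Z[\one\boxtimes x].
\end{align*}
The first classifies the coproduct inclusion $S\to S[e]$. The second classifies
the indicated pair of maps to the additive 2-rig $\Ab\otimes S\otimes S$, with
$e$ acting as the projection on the first summand. Writing $\mu$ also for
$\Ab\otimes\mu$, the universal property of $Q$ gives a monoidal isomorphism
\begin{equation}\label{eq:compare}
  \mu\,p\cong\Z[c(-)] .
\end{equation}
At $u(x)$, it identifies the two summands of $\mu pu(x)$ with $e\otimes\Z[x]$
and $(1-e)\otimes\Z[x]$ in $\Z[M]\otimes\Z[x]$.

\begin{lem}\label{lem:admissible}
If $S$ is admissible, then $S$ and $\Set^\Nat\coexp S$ are dualizable, and $Q$
is admissible.
\end{lem}
\begin{proof}
The 2-rigs $\Set$ and $\Set^\Nat$ are retracts of $\Theta$, which gives the
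first claim. Since $M\times\Lambda\cong\Lambda$, we have
$\E\otimes\Theta\simeq\Theta$ and so $\Theta\coexp Q\simeq\Theta\coexp S$.
Finally, $Q\neq0$ because it maps to $S$.
\end{proof}

\subsection*{The unit}

\begin{lem}\label{lem:connected}
If $S$ is admissible, there is an endomorphism of $\one_S$ that factors through
a member of every cover of $\one_S$. Moreover, $\one_S$ is connected.
\end{lem}
\begin{proof}
The dualizable 2-rig $K=\Set^\Nat\coexp S$ is the coproduct of countably many
copies of $S$, with inclusions $\iota_n$. It maps to $S$, so $\one_K\neq0$.
Choose a small dense full subcategory $A\subseteq K$ containing $\one_K$. A cover
of $\one_K$ generates a sieve $W\subseteq\yon(\one_K)$ in $\psh(A)$. Since
$\varepsilon$ preserves coproducts and images, $\varepsilon W=\one_K$, and so
the canonical map $\hy(\one_K)\to\yon(\one_K)$ factors through $W$. As
$\varepsilon\hy(\one_K)\neq0$, the presheaf $\hy(\one_K)$ has an element over
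some $q\neq0$. We obtain a map $g\co q\to\one_K$ that factors through a member
of every cover.

The objects $\iota_0(x_0)\otimes\dots\otimes\iota_{n-1}(x_{n-1})$ generate $K$
under colimits. Indeed, their closure under colimits is a presentable sub-2-rig
through which all the $\iota_n$ factor. So we may assume that $q$ has this
form. Separating the copy numbered $n$, write $K\simeq S\otimes K'$ with
$K'\simeq K$. Then $q=\one\boxtimes q'$ with $q'\neq0$. Choose a cocontinuous
$\varphi\co K'\to\Set$ and an element of $\varphi(q')$, and form
\[
  k\co\ \one\longrightarrow\varphi(q')\cdot\one
  \xrightarrow{(\id\otimes\varphi)(g)}\varphi(\one)\cdot\one
  \longrightarrow\one,
\]
where the last map is the codiagonal. Given a cover $(w_i\to\one)$ in $S$, the
map $g$ factors through some $w_i\boxtimes\one$. Hence $k$ factors through that
$w_i$.

Suppose that $\one=a+b$, and say that $k$ factors through $a$. The object
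$a\otimes b$ maps to $a\times_{\one}b=0$, so it is $0$. Tensoring $\one\to a$
with $b$ gives a map $b\to0$. Thus $b=0$.
\end{proof}

\begin{lem}\label{lem:end}
If $S\neq0$ and $Q$ are dualizable and $\one_Q$ is connected, then the only
endomorphism of $\one_S$ is the identity.
\end{lem}
\begin{proof}
Let $f\co\one_S\to\one_S$. The equivariant endomorphism $u(f)$ of
$M\cdot\one_Q$ is determined by a map $\one_Q\to M\cdot\one_Q$. By
connectedness, this is a pair $(m,f')$ with $m\in M$ and
$f'\co\one_Q\to\one_Q$. Since $cu(f)=M\cdot f$, we have $m=1$, and so
$u(f)=M\cdot f'$. Applying $p$ gives
$\Z[f\boxtimes\one]=p(f')=\Z[\one\boxtimes f]$, whence
$f\boxtimes\one=\one\boxtimes f$. Choose a cocontinuous $\varphi\co S\to\Set$
with $\varphi(\one)\neq\emptyset$. Apply $\id\otimes\varphi$ and compose with
the codiagonal $\nabla\co\varphi(\one)\cdot\one\to\one$. We get
$f\nabla=\nabla$, so $f=\id$.
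\end{proof}

\begin{cor}\label{cor:tiny}
The unit of an admissible 2-rig is tiny.
\end{cor}
\begin{proof}
By Lemmas~\ref{lem:admissible} and~\ref{lem:connected}, $\one_Q$ is connected.
By Lemmas~\ref{lem:connected} and~\ref{lem:end}, every cover of $\one_S$ then
contains a split epimorphism. Hence the continuous functor $S(\one,-)$
preserves covers.
\end{proof}

An object of a dualizable 2-rig is \emph{reduced} if none of its connected
components is isomorphic to $\one$. In particular, $0$ is reduced.

\begin{defn}
The unit of a dualizable 2-rig is \emph{isolated} if
\begin{enumerate}[label=(U\arabic*)]
\item $\one$ is tiny and has no endomorphism other than the identity;
\item every object that admits a map to $\one$ is a copower of $\one$;
\item the tensor product of two reduced objects is reduced.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:unit}
If $S$ and $Q$ are dualizable with tiny units, then the unit of $S$ is
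isolated.
\end{prop}
\begin{proof}
Tiny objects are nonzero and connected, so (U1) follows from
Lemma~\ref{lem:end}. Write $|x|=S(\one,x)$. The adjunction
$(-)\cdot\one\dashv|-|$ lies in $\Pres$, and may therefore be tensored with any
presentable category.

(U2) A map $w\to\one$ gives $u(w)\to M\cdot\one_Q$. Since $Q$ is a topos,
$u(w)=w_1+w_e$, where $w_m$ is the fibre over the summand $m$. Let $\pi$ be the
projector of $pu(w)=p(w_1)\oplus p(w_e)$ on the first summand, and consider its
matrix entry
\[
  \tau\co\ \Z[\one\boxtimes w]\longrightarrow pu(w)\xrightarrow{\ \pi\ }
  pu(w)\longrightarrow\Z[w\boxtimes\one].
\]
The functor $c$ sends $w_m$ to the summand $m$ of $M\cdot w$. So,
under~\eqref{eq:compare}, $\mu(\pi)$ is induced by the endomorphism of $\Z[M]$
with $1\mapsto1$ and $e\mapsto0$. This sends $1-e$ to $1=e+(1-e)$, and therefore
$\mu(\tau)$ is the identity of $\Z[w]$.

The domain of $\tau$ is in the image of the left adjoint $\one\boxtimes(-)$, so
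$\tau$ factors through the counit
$\Z[(|w|\cdot\one)\boxtimes\one]\to\Z[w\boxtimes\one]$. Applying $\mu$, we see
that $\Z[|w|\cdot\one]\to\Z[w]$ is a split epimorphism. Hence
$|w|\cdot\one\to w$ is an epimorphism.

This applies in particular to subobjects of $\one$. By (U1), these are
therefore just $0$ and $\one$. For general $w\to\one$, all elements of $|w|$ are
sections of that map. The pullback of two distinct ones is thus their
equalizer, which is $0$. So $|w|\cdot\one\to w$ is also a monomorphism.

(U3) We first show that $\otimes\co|a|\times|b|\to|a\otimes b|$ is surjective
for all $a,b\in S$. Let $\gamma\in|a\otimes b|$. Since $\one_Q$ is tiny, the
composite
\[
  \one_Q\xrightarrow{\ 1\ }M\cdot\one_Q\xrightarrow{u(\gamma)}
  u(a\otimes b)=u(a)\otimes_Mu(b)
\]
lifts to a map $\tilde\gamma\co\one_Q\to u(a)\otimes u(b)$. The only
factorization of $1$ in $M$ is $1\cdot1$, so $c(\tilde\gamma)$ is $\gamma$
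followed by the inclusion of the summand $(1,1)$ of
$(M\times M)\cdot(a\otimes b)$. Let
$\sigma\co\Z[\one\boxtimes\one]\to\Z[a\boxtimes b]$ be the component of
$p(\tilde\gamma)$ in the summand
$\Z[a\boxtimes\one]\otimes\Z[\one\boxtimes b]$. The coefficient of
$e\otimes(1-e)$ in $1\otimes1$ is $1$, so~\eqref{eq:compare} gives
$\mu(\sigma)=\Z[\gamma]$. By adjunction,
\[
  \Hom\big(\Z[\one\boxtimes\one],\Z[a\boxtimes b]\big)=\Z\big[|a|\times|b|\big],
  \qquad
  \Hom\big(\Z[\one],\Z[a\otimes b]\big)=\Z\big[|a\otimes b|\big].
\]
Thus the basis element $\gamma$ is a linear combination of basis elements
$\alpha\otimes\beta$, and so it equals one of them.

Now suppose that $a\otimes b=\one+r$, and write the first inclusion as
$\alpha\otimes\beta$. The inverse image of this summand under
$\id\otimes\beta\co a\to a\otimes b$ is a summand of $a$ that contains $\alpha$
and maps to $\one$. By (U2), $a$ is not reduced.
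\end{proof}

\subsection*{The multiplication}

We need a presentation of $Q$. For a small operad $\cO$, put
$L(\cO)=\Env(\cO\times\End\,M)$. Its objects are the lists of colours of $\cO$.
A map $(\phi,(f_j),(m_j))$ is a map of $\Env\,\cO$ with a label $m_j\in M$ on
each entry of the target. In a composite, the label of an entry is multiplied
by the labels of the entries in its fibre. We identify $\Env\,\cO$ with the
subcategory of maps whose labels are all $1$. For an entry $x$ of a list, $e_x$
is the identity map with label $e$ on $x$ and $1$ elsewhere. By
Proposition~\ref{prop:proj}(iii), $\psh(L(\cO))$ classifies $\cO$-algebras in
$T[e]$.

In this subsection, $S$ is dualizable with isolated unit. Choose a regular
cardinal $\kappa$ such that $S$ is locally $\kappa$-presentable and its category
$N$ of $\kappa$-presentable objects is a monoidal subcategory. Summands of
objects of $N$ lie in $N$, because $S(a,y)$ is a fibre of
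$S(a+b,y+\top)\to S(a+b,\top+\top)$, where $\top$ is terminal. So each $x\in N$
is a $\kappa$-small coproduct of connected objects of $N$. We write
$x=x^\flat+n_x\cdot\one$ with $x^\flat$ reduced.

Let $L=L(\End\,N)$. A map $S\to T[e]$ is a lax monoidal functor $N\to T[e]$ that
preserves $\kappa$-small colimits and has invertible binary and unit
constraints. Therefore $Q$ is the localisation of $\psh(L)$ formed by the
presheaves $F$ such that, for all lists $\Gamma$ and all $x,y\in N$:
\begin{enumerate}[label=(C\arabic*)]
\item $F(-,\Gamma)$ sends $\kappa$-small colimits in $N$ to limits;
\item the map $F(x\otimes y,\Gamma)\to F(x,y,\Gamma)$, induced by the merging
  map $(x,y)\to(x\otimes y)$, is an equalizer of the actions of $e_x$ and $e_y$;
\item the map $F(\one,\Gamma)\to F(\Gamma)^M$, induced by the two maps
  $()\to(\one)$, is bijective.
\end{enumerate}
For $F\in Q$, we have
$F(x_1,\dots,x_k)=Q\big(u(x_1)\otimes\dots\otimes u(x_k),F\big)$.

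Isolation of the unit lets us repair a failure of (C3). Let
$L^\flat\subseteq L$ be the full subcategory of lists of reduced objects. For
$F\in\psh(L)$, let $F^+$ be the right Kan extension to $L$ of $F|_{L^\flat}$.
The functor $(-)^+$ preserves limits, and the natural map $F\to F^+$ is
bijective on $L^\flat$.

\begin{lem}\label{lem:repair}
If $F$ satisfies \textup{(C1)} and \textup{(C2)}, and the maps in
\textup{(C3)} are injective, then $F^+\in Q$.
\end{lem}
\begin{proof}
We have $F^+(\Gamma)=\Hom(h\Gamma,F|_{L^\flat})$, where
$h\co L\to\psh(L^\flat)$ is the restricted Yoneda functor. It is strong monoidal
by~\eqref{eq:day}. A nonempty list in $L^\flat$ has a reduced tensor product by
(U3), and every map from this to $x$ lands in $x^\flat$ by (U2). Hence
\begin{equation}\label{eq:h}
  h(x)\cong h(x^\flat)+(M\times n_x)\cdot h(\,).
\end{equation}
Every $h\Gamma$ is thus a coproduct of representables, and it suffices to check
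(C1)--(C3) for $\Gamma\in L^\flat$. For such $\Gamma$, \eqref{eq:h} gives
\[
  F^+(x,\Gamma)\cong F(x^\flat,\Gamma)\times F(\Gamma)^{M\times n_x}.
\]
As $F(0,\Gamma)$ is a point, this proves (C3). It also shows that
$F^+(x,\Gamma)$ is the product of the values of $F^+(-,\Gamma)$ on the
components of $x$.

By (C1) for $F$, the functor $F(-,\Gamma)$ on $N$ is represented by an object
$W$ of $S$. Let $D$ be the complement of $F(\one,\Gamma)$ in $F(\Gamma)^M$. A
connected object is either reduced or isomorphic to $\one$, and by (U1) and (U2)
the functors $F^+(-,\Gamma)$ and $S(-,W+D\cdot\one)$ agree on the full
subcategory of connected objects. Both are computed componentwise, so they agree
on $N$. This proves (C1).

In (C2), we may now assume that $x$ and $y$ are connected. If both are reduced,
the condition is inherited from $F$, by (U3). If $x=\one$, then (C3) identifies
$F^+(\one,y,\Gamma)$ with the set of functions $M\to F^+(y,\Gamma)$. The
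equalizer of $e_x$ and $e_y$ consists of the equivariant functions, and these
correspond to the elements of $F^+(y,\Gamma)$, as required.
\end{proof}

\begin{prop}\label{prop:mult}
If $S$ and $Q$ are dualizable and the unit of $S$ is isolated, then $S$ is
tight.
\end{prop}
\begin{proof}
It suffices to prove that $\mu_*$ preserves covers. Let $(d_i\to d)$ be a cover
in $S$, and let $U\subseteq\mu_*d$ be the union of the images of the $\mu_*d_i$.
The objects $a\boxtimes b$, with $a,b\in N$ connected, generate $S\otimes S$. So
we must show that the transpose $a\boxtimes b\to\mu_*d$ of every
$f^0\co a\otimes b\to d$ factors through $U$. Choose a cover
$(z_j\to a\otimes b)$ in $N$ such that each $z_j\to d$ factors through some
$d_i$. If $a=\one$, then the $\one\boxtimes z_j$ cover $a\boxtimes b$ and map
into $U$. The case $b=\one$ is symmetric, so we assume that $a$ and $b$ are
reduced.

We construct a subobject in $Q$ that detects $U$. Define presheaves on $L$ by
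\[
  B_d(\Gamma)=S(\otimes\Gamma,d),\qquad
  G(x_1,\dots,x_k)=
  \Hom\big(pu(x_1)\otimes\dots\otimes pu(x_k),\underline\Z\big),
\]
where labels act trivially on $B_d$, and $\underline\Z$ is the constant group of
integers in $S\otimes S$. Then $B_d$ satisfies the hypotheses of
Lemma~\ref{lem:repair}, and $G$ lies in $Q$, being the image of $\underline\Z$
under the right adjoint of $p$. For a set $J$ of entries of $\Gamma$, put
\[
  \Gamma_J=(\otimes J)\boxtimes\big(\otimes(\Gamma\setminus J)\big).
\]
Expanding the tensor product, an element $g\in G(\Gamma)$ is a family of maps
$g_J\co\Gamma_J\to\underline\Z$. An element $f\in B_d(\Gamma)$ has transposes
$f_J\co\Gamma_J\to\mu_*d$. Let $F(\Gamma)\subseteq B_d(\Gamma)\times G(\Gamma)$
consist of the pairs $(f,g)$ such that
\begin{equation}\label{eq:support}
  f_J^{-1}(U)\cup g_J^{-1}(0)=\Gamma_J\qquad\text{for all }J.
\end{equation}

This is a subpresheaf. Indeed, let $(f',g')$ be the restriction of
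$(f,g)\in F(\Delta)$ along a map $\Gamma\to\Delta$ with underlying function
$\phi$. Whenever $J=\phi^{-1}(K)$, this map induces
$v_K\co\Gamma_J\to\Delta_K$, and $f'_J=f_Kv_K$. By the definition of $p$, the map
$g'_J$ is the sum of the $g_Kv_K$ over those $K$ that satisfy $\phi^{-1}(K)=J$
and contain every entry labelled $e$. The sum vanishes on the intersection of
the zero loci of its finitely many terms. So~\eqref{eq:support} holds for
$(f',g')$, by distributivity.

The presheaf $F$ inherits (C1) from $B_d\times G$, because~\eqref{eq:support}
can be checked on covers. It inherits (C2), because restriction along a merging
map retains all the components $g_J$ and adds only zero components. It also
inherits injectivity in (C3). By Lemma~\ref{lem:repair}, we obtain a
monomorphism
\[
  F^+\rightarrowtail B_d^+\times G^+
\]
in $Q$. Each map $B_{d_i}\times G\to B_d\times G$ factors through $F$, so each
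$B_{d_i}^+\times G^+\to B_d^+\times G^+$ factors through $F^+$.

Let $g^0\in G(a,b)$ have all its components constant at $1$. The pair
$(f^0,g^0)$ is a map $u(a)\otimes u(b)\to B_d^+\times G^+$, whose first
component factors through $u(a\otimes b)$. The objects $u(z_j)$ cover
$u(a\otimes b)$, and each $u(z_j)\to B_d^+$ factors through some $B_{d_i}^+$.
Since $Q$ is a topos, this cover pulls back to a cover of $u(a)\otimes u(b)$, on
each member of which $(f^0,g^0)$ factors through $F^+$. Therefore
$(f^0,g^0)\in F^+(a,b)=F(a,b)$. The zero loci of $g^0$ are empty,
so~\eqref{eq:support} for $J=\{a\}$ says that $a\boxtimes b$ maps into $U$.
\end{proof}

\subsection*{Construction of the section}

Let $S$ be tight with isolated unit, and let $N$ be as above. If $a,b\neq0$,
then $a\boxtimes b\neq0$ by Lemma~\ref{lem:dual}(iv), and so $a\otimes b\neq0$
because $\mu_*0=0$. Hence the nonzero reduced objects of $N$, together with
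$\one$, form a full monoidal subcategory $A\subseteq S$. It contains the
connected objects of $N$, so it is dense. Let $\cO\subseteq\End\,A$ be the full
suboperad on the nonzero reduced objects, and let
\[
  t\co\psh(\Env\,\cO)\to\psh(A)
\]
be induced by $\otimes\co\Env\,\cO\to A$. Our aim is to lift
$\hy\co S\to\psh(A)$ along $t$.

No colour of $\cO$ maps to $\one$. So $\otimes\co\Env\,\cO\to A$ has a fully
faithful right adjoint, given by $\one\mapsto()$ and $a\mapsto(a)$. It follows
that strong monoidal functors out of $A$ are the $\cO$-algebras that invert the
merging maps. Consequently
\[
  Q'=\E\coexp\psh(A)
\]
is the localisation of $\psh(L(\cO))$ defined by (C2) alone. Factor the strong
monoidal functor $L(\cO)\to Q'$ as $L(\cO)\to B\to Q'$, with the first functor
the identity on objects and the second fully faithful. Then $B$ is a small dense
full monoidal subcategory of $Q'$. Call a map of $B$ \emph{pure} if it comes
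from $\Env\,\cO\subseteq L(\cO)$.

For a convolution 2-rig $T$, let $T_\bullet$ be the corresponding 2-rig of
presheaves of pointed sets, and let $(-)_+\co T\to T_\bullet$ adjoin a base
point. Define a strong monoidal functor $L(\cO)\to\psh(A)_\bullet$ by
$\Gamma\mapsto\yon(\otimes\Gamma)_+$ on $\Env\,\cO$, sending every map with a
label $e$ to zero. It inverts the merging maps and kills each $e_x$, so it
induces a map of 2-rigs
\[
  z\co Q'\to\psh(A)_\bullet .
\]

\begin{lem}\label{lem:pure}
The functor $\Env\,\cO\to B$ is faithful, and a map of $B$ is pure if and only
if its image under $z$ is not zero.
\end{lem}
\begin{proof}
Fix a list $\Delta$. Let $\Pi(\Gamma)$ be the set of \emph{partial maps} from
$\Gamma$ to $\Delta$. Such a map consists of sublists $\Gamma'\subseteq\Gamma$
and $\Delta'\subseteq\Delta$ and a map $\Gamma'\to\Delta'$ in $\Env\,\cO$. A map
$\Xi\to\Gamma$ of $L(\cO)$ acts on it as follows. First delete every entry of
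$\Delta'$ whose fibre contains an entry labelled $e$, together with that fibre.
Then precompose what remains with the part of $\Xi\to\Gamma$ lying over it. This
makes $\Pi$ a presheaf on $L(\cO)$, because a product in $M$ is $1$ exactly when
all its factors are.

The maps $e_x$ and $e_y$ agree on an element of $\Pi(x,y,\Gamma)$ exactly when
$x$ and $y$ both lie outside its domain, or both lie in the same fibre. Such
elements correspond bijectively to those of $\Pi(x\otimes y,\Gamma)$. Thus
$\Pi\in Q'$. The identity of $\Delta$ therefore induces a map
$B(-,\Delta)\to\Pi$, which sends the image of each map of $\Env\,\cO$ to that
map itself, viewed as a partial map. This proves faithfulness. It also shows
that, if a pure map $f\co(x,y,\Gamma)\to\Delta$ satisfies $fe_x=fe_y$ in $B$,
then $x$ and $y$ lie in the same fibre of $f$. In that case $f$ is the
restriction of a pure map $(x\otimes y,\Gamma)\to\Delta$.

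Pure maps clearly have nonzero image under $z$. Let $H\subseteq B(-,\Delta)$
consist of the maps that are pure or are killed by $z$. It is a subpresheaf on
$L(\cO)$ containing the identity. Let $f\co(x\otimes y,\Gamma)\to\Delta$ be a map
of $B$ whose restriction to $(x,y,\Gamma)$ lies in $H$. If $z$ kills the
restriction, then it kills $f$, since it inverts merging maps. If the
restriction is pure, then so is $f$, by the previous paragraph and the
injectivity in (C2). Hence $H$ satisfies (C2). But $B(-,\Delta)$ is the
reflection of $\yon(\Delta)$ into $Q'$, so $H=B(-,\Delta)$.
\end{proof}

\begin{prop}\label{prop:section}
If $S$ and $Q=\E\coexp S$ are tight, then $S$ is projective.
\end{prop}
\begin{proof}
The unit of $S$ is isolated by Proposition~\ref{prop:unit}, so the constructions
above apply. By Lemma~\ref{lem:pure}, the maps of $B$ that are not pure form an
ideal for composition and tensor product, whose complement is $\Env\,\cO$.
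Sending $\Gamma$ to $\yon(\Gamma)_+$, pure maps to themselves, and all other
maps to zero therefore defines a map of 2-rigs
\[
  \theta\co\psh(B)\to\psh(\Env\,\cO)_\bullet
  \qquad\text{with}\qquad t\theta\cong z\varepsilon_B .
\]
Here $\varepsilon_B\co\psh(B)\to Q'$ is the localisation, and $t$ also denotes
its own pointed version.

By Lemma~\ref{lem:tight}, $\hy\co S\to\psh(A)$ is a left adjoint in $\Rig$.
Hence so is $\lambda=\E\coexp\hy\co Q\to Q'$. Now apply Lemmas~\ref{lem:dual}(ii)
and~\ref{lem:tight} to the tight 2-rig $Q$. They show that
$\psh(\lambda)\hy$ is a map of 2-rigs
\[
  \tilde\lambda\co Q\to\psh(B)
  \qquad\text{with}\qquad\varepsilon_B\tilde\lambda\cong\lambda .
\]

For a pointed 2-rig $T$, collapsing the image of $e$ is a map of 2-rigs
$T[e]\to T$, natural in $T$. It is extension of scalars along the map of
commutative monoids $M\cdot\one\to\one$ that sends $e$ to zero. Form the
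composite
\[
  W\co\ S\xrightarrow{\ u\ }Q[e]\xrightarrow{(\theta\tilde\lambda)[e]}
  \psh(\Env\,\cO)_\bullet[e]\longrightarrow\psh(\Env\,\cO)_\bullet .
\]
Since $t\theta\tilde\lambda\cong z\lambda$, the map $tW$ is $\hy\co S\to\psh(A)$
followed by
\[
  \psh(A)\longrightarrow Q'[e]\xrightarrow{z[e]}\psh(A)_\bullet[e]
  \longrightarrow\psh(A)_\bullet .
\]
By the definition of $z$, this last composite is $(-)_+$. So there is a monoidal
isomorphism $tW(x)\cong\hy(x)_+$.

It remains to remove the base points. Let $t^*$ be restriction along
$\Env\,\cO\to A$. The isomorphism transposes to a monoidal transformation
$\alpha\co W(x)\to(t^*\hy x)_+$. Let $s(x)\subseteq W(x)$ be the inverse image of
$t^*\hy x$, and let $W'(x)$ be the inverse image of the base point. Then
\[
  W(x)=s(x)_+\vee W'(x)
\]
naturally in $x$. As a retract of $W$, the functor $s(-)_+$ is cocontinuous, and
hence so is $s\co S\to\psh(\Env\,\cO)$. Expand $W(x\otimes y)=W(x)\otimes W(y)$
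into four summands. Since $\alpha$ is monoidal, it maps $s(x)\otimes s(y)$ into
the complement of the base point, and the other three summands to the base
point. Thus $s(x\otimes y)=s(x)\otimes s(y)$, and likewise $s(\one)=\one$. So
$s$ is a map of 2-rigs.

Finally, the isomorphism $(tsx)_+\vee tW'(x)\to\hy(x)_+$ is zero on the second
summand. It therefore restricts to a monoidal isomorphism $ts\cong\hy$. Hence
$\varepsilon ts\cong\id_S$, and $S$ is a retract of $\psh(\Env\,\cO)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:AFG}, coexponentiable means dualizable.
Proposition~\ref{prop:proj} gives (iv)$\Leftrightarrow$(iii)$\Rightarrow$(i),
and (i)$\Rightarrow$(ii) is trivial. Assume (ii). By Lemma~\ref{lem:admissible}
and Corollary~\ref{cor:tiny}, the 2-rigs $S$, $Q$, and $\E\coexp Q$ are
dualizable with tiny units. Propositions~\ref{prop:unit} and~\ref{prop:mult},
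applied to $S$ and to $Q$, show that both are tight. By
Proposition~\ref{prop:section}, $S$ is projective. The last assertion follows
from Proposition~\ref{prop:presheaf}.
\end{proof}

\begin{ex}\leavevmode
\begin{enumerate}
\item The 2-rig of dual sets of~\cite[Example~4.15]{AFG} is coexponentiable. It
  has a nonzero object whose square is zero, so it is not tight, and its
  coexponential by $\Theta$ is not coexponentiable. Thus coexponentiable 2-rigs
  are not closed under coexponentials.
\item In a cartesian 2-rig, every object maps to the unit. By (U1) and (U2), the
  only cartesian 2-rig that satisfies the conditions of Theorem~\ref{thm:main}
  is $\Set$.
\item The symmetric algebra on a dualizable category $C$ is a retract of a free
  2-rig, so it is projective. It has $C$ as a direct factor, so it is not
  operadic unless $C$ is a presheaf category. As not every dualizable category
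  is one~\cite[Example~4.15]{AFG}, retracts cannot be omitted from the theorem.
\end{enumerate}
\end{ex}

\section{Cartesian closed bicategories}
\label{sec:ccc}

Write $\ORig$, $\CRig$, $\PRig$, and $\DRig$ for the full sub-bicategories of
$\Rig$ on the operadic, convolution, projective, and dualizable 2-rigs.

\begin{cor}\label{cor:largest}
The projective 2-rigs and the zero 2-rig form the largest coexponential ideal
of $\DRig$. Moreover, the opposite of $\PRig$ is cartesian closed.
\end{cor}
\begin{proof}
If $R\neq0$ is dualizable, then Lemma~\ref{lem:dual}(iv) shows that
$R\otimes T=0$ only when $T=0$. Thus $R\coexp0=0$, while $0\coexp0=\Set$. With
Proposition~\ref{prop:proj}(ii), this shows that the given class is an ideal. By
Theorem~\ref{thm:main}, it contains every other ideal. For the second claim,
projective 2-rigs are closed under finite coproducts by their definition, and
under coexponentials by Proposition~\ref{prop:proj}.
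\end{proof}

For convolution 2-rigs, the two-element monoid is already a sufficient test.

\begin{thm}\label{thm:conv}
For a small symmetric monoidal category $A$, the following are equivalent.
\begin{enumerate}
\item $R\coexp\psh(A)$ is a convolution 2-rig for every convolution 2-rig $R$.
\item $\E\coexp\psh(A)$ is a convolution 2-rig.
\item The idempotent completion of $A$ is monoidally equivalent to the envelope
  of an operad.
\item $\psh(A)$ is operadic.
\end{enumerate}
Hence $\ORig$ is the largest coexponential ideal of $\CRig$.
\end{thm}
\begin{proof}
Clearly (i) implies (ii) and (iii) implies (iv). If (ii) holds, then $\psh(A)$
and $\E\coexp\psh(A)$ are tight, so $\psh(A)$ is projective by
Proposition~\ref{prop:section}. Its tiny objects form the idempotent completion
of $A$, and Proposition~\ref{prop:presheaf} gives (iii). Finally,
Proposition~\ref{prop:proj}(iii) shows that $\ORig$ is an ideal of $\CRig$, and
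in particular that (iv) implies (i).
\end{proof}

In particular, $\CRig$ is not closed under the coexponentials of $\Rig$. A full
sub-bicategory could still have coexponentials of its own. We finish by
excluding this, which settles the conjecture in~\cite[\S5]{AFG}.

\begin{prop}\label{prop:conj}
The opposite of $\CRig$ is not cartesian closed.
\end{prop}
\begin{proof}
Let $R$ be the convolution 2-rig of $\Z/2$-graded sets. Finite coproducts in
$\CRig$ are those of $\Rig$. If $R$ had a coexponential $\psh(A)$ by itself in
$\CRig$, then
\[
  \Rig(\psh(A),\Set)\simeq\Rig(R,R\otimes\Set)\simeq\Rig(R,R).
\]
The left-hand side is the category of strong monoidal functors $A\to\Set$. It
has a terminal object, the constant functor at a point. The right-hand side is
the category of strong monoidal functors from the discrete group $\Z/2$ to $R$.
It is a groupoid, because monoidal transformations are invertible at invertible
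objects. Its objects include the identity of $R$ and the map that moves
everything to degree zero, which are not isomorphic. So it has no terminal
object, a contradiction.
\end{proof}

\end{document}
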